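\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Ob}{\operatorname{Ob}}

\begin{document}

\title[A Brill--Noether theorem for number fields]{Ideal lattices and a Brill--Noether theorem for number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

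\begin{abstract}
The method of Hunter and Pohst rests on the existence of a sublattice of small covolume in the ring of integers of a number field. We study how small such a sublattice can be when all ideals, all archimedean weights and all ranks are allowed. In degree $n$ the element $1$ always gives a normalized covolume of order $|d_K|^{-1/(2n)}$. We prove that, for infinitely many $n$, there are infinitely many fields in which no sublattice does better, up to a constant. This is an arithmetic analogue of the non-existence part of the Brill--Noether theorem. For every degree and signature we construct $S_n$-fields for which the same holds with the exponent $1/n+\varepsilon$, and with the optimal exponent $1/(2n)$ if the $abc$ conjecture is true. The fields are generated by points on curves of genus one and index $n$.
\end{abstract}

\maketitle

\section{Introduction}
Consider a number field $K$ of degree $n\geq 2$, signature $(r_1,r_2)$ and discriminant $d_K$, and endow $K_\R:=K\otimes\R$ with the quadratic form $T_2(z):=\sum_\sigma|\sigma(z)|^2$, where $\sigma$ runs over the $n$ embeddings of $K$ in $\C$.

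The determination of minimum discriminants, such as the one carried out by Battistoni \cite{Bat} for the signature $(2,3)$, starts from a theorem of Hunter \cite{Hun} and Pohst \cite{Poh}: the lattice $\OO_K$ contains a sublattice $\Z+\Z\alpha$ of rank $2$ and covolume $\ll_n|d_K|^{1/(2n-2)}$. This bound governs the size of the search. One would like to know what can be gained by passing to another ideal, by weighting the embeddings, or by using more elements.

The question has been studied mostly for the coefficients of a defining polynomial, following Ruppert \cite{Rup}. Every field has a defining polynomial in $\Z[x]$ with coefficients $\ll_n|d_K|^{1/2}$ (see \cite{BV,FSW}). Bhargava and Vemulapalli \cite{BV} lowered the exponent to $(n-1)/(2n-1)$ for odd $n$, and asked for its best value when the Galois group and the signature are fixed. Lower bounds are due to Vaaler and Widmer \cite{VW} and to Dubickas \cite{Dub}; for prime $n$, the exponents considered there are of order $1/n$.

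We treat all the choices at once. An \emph{ideal lattice} of $K$ is a lattice $\Lambda=u\mathfrak a\subset K_\R$, with $u\in K_\R^\times$ and $\mathfrak a$ a fractional ideal. Its covolume is $\vol(\Lambda)=|\N(u)|\N(\mathfrak a)|d_K|^{1/2}$. Put
\[
\delta(K):=\inf\frac{\vol(\Lambda')}{\vol(\Lambda)^{k/n}},
\]
where $\Lambda$ runs over the ideal lattices and $\Lambda'$ over their sublattices, of any rank $k\geq1$. The choice $\Lambda=\OO_K$, $\Lambda'=\Z$ gives
\begin{equation}\label{upper}
\delta(K)\leq\sqrt n\,|d_K|^{-1/(2n)}
\end{equation}
for every field. The most accessible fields are very far from equality: if $K$ is defined by a polynomial with coefficients $\ll|d_K|^{1/(2n-2)}$, then $\delta(K)\ll|d_K|^{-1/8}$ (Remark \ref{rmkpoly}). Our results say that \eqref{upper} is nevertheless the true limit.

\begin{thm}\label{sharp}
Let $n=em^2$, where $e\in\{2,3\}$ and $m\geq1$ is coprime to $e$. There are $c_n>0$ and infinitely many number fields $K$ of degree $n$ such that
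\begin{equation}\label{general}
\delta(K)\geq c_n|d_K|^{-1/(2n)}.
\end{equation}
\end{thm}

\begin{thm}\label{alldegrees}
Let $n\geq3$ and $\varepsilon>0$. In every signature there are infinitely many number fields $K$ of degree $n$, with Galois group $S_n$, such that $\delta(K)\geq|d_K|^{-1/n-\varepsilon}$.
\end{thm}

\begin{thm}\label{abc}
Assume the $abc$ conjecture, and let $n\geq3$. There is $c_n>0$ such that, in every signature, infinitely many number fields of degree $n$ with Galois group $S_n$ satisfy \eqref{general}.
\end{thm}

Theorems \ref{sharp} and \ref{alldegrees} are unconditional. We have not been able to remove the hypothesis from Theorem \ref{abc}, where it serves only to produce squarefree values of a polynomial of degree $2n$.

For a non-zero $x=(x_1,\dots,x_k)\in K^k$, whose entries generate the ideal $\mathfrak a$, let
\[
H_K(x):=\N(\mathfrak a)^{-1}\prod_\sigma\max_j|\sigma(x_j)|
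\]
be its height relative to $K$.

\begin{cor}\label{heights}
Let $K$ satisfy \eqref{general}. If $x_1,\dots,x_k\in K$ are linearly independent over $\Q$, then
\begin{equation}\label{BN}
H_K(x)\gg_n|d_K|^{\frac12\left(1-\frac1k\right)}.
\end{equation}
In particular every polynomial in $\Z[x]$ which defines $K$, monic or not, has a coefficient of absolute value $\gg_n|d_K|^{1/4}$.
\end{cor}

By the theorem of Griffiths and Harris \cite{GH}, a line bundle of degree $d$ with $k$ independent sections on a general curve of genus $g$ satisfies $d\geq(1-1/k)g+k-1$. Inequality \eqref{BN} is the same statement, with $\frac12\log|d_K|$ in place of $g$ and $\log H_K(x)$ in place of $d$. Our argument is modelled on Lazarsfeld's proof \cite{Laz} of that theorem, which attaches a vector bundle to a linear series on a curve lying on a K3 surface of Picard rank one; see \cite{BL} for abelian surfaces. Here the surface is replaced by a curve of genus one over $\Q$, and the condition on the Picard group by the absence of points of degree less than $n$.

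Section \ref{secestimate} contains the main estimate, which bounds $\delta(K)$ in terms of the height of a point on such a curve. The curves are produced in Section \ref{seccurves}. In Section \ref{secconstruction} we construct points whose fields have large discriminant, and Section \ref{secresults} collects the proofs of the statements above.

\section{Estimates from curves of genus one}\label{secestimate}
Curves are smooth, projective and geometrically connected. The \emph{index} of a curve $Y/\Q$ is the greatest common divisor of the degrees of its closed points. If the index is $n$, then every vector bundle on $Y$ has degree divisible by $n$, and every effective divisor of degree $n$ is a closed point.

We write $h$ for the absolute logarithmic Weil height on projective space, and $h_L$ for a Weil height attached to a line bundle $L$ (see \cite{BG}). For $L$ defined over $\Q$ we take $h_L$ Galois invariant, so that it makes sense on closed points.

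\begin{thm}\label{key}
Let $Y/\Q$ be a curve of genus one and index $n\geq2$, and let $L$ be a line bundle of degree $n$ on $Y$. There is $c>0$ such that, for every closed point $P$ of degree $n$, the field $K=\Q(P)$ satisfies
\[
\delta(K)\geq c\exp(-h_L(P)).
\]
\end{thm}

\begin{proof}
It is enough to treat sublattices of a fixed rank $k$, with $1\leq k\leq n$. We first choose some data which do not depend on $P$. Let $\pi\colon Y'\to Y_{\Qb}$ be a connected \'etale cover of degree $k$, so that $Y'$ has genus one. There are $4k^2$ isomorphism classes of line bundles $M$ on $Y'$ with
\begin{equation}\label{roots}
M^{\otimes 2k}\cong\pi^*L^{\otimes2}.
\end{equation}
Each of them has degree $n\geq 2$, hence it is generated by its global sections, which form a space of dimension $n$. Let $F$ be a number field over which $Y'$, $\pi$ and all these bundles are defined, and regard them over $F$. Put $N:=kn[F:\Q]$, and for every $M$ fix a basis $m_1,\dots,m_{N/k}$ of $H^0(Y',M)$ \emph{over} $\Q$. By \eqref{roots} and the functoriality of heights,
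\begin{equation}\label{heightM}
h\bigl(m_1(Q):\dots:m_{N/k}(Q)\bigr)=\frac1k\,h_L(\pi(Q))+O(1)\qquad\text{for }Q\in Y'(\Qb).
\end{equation}

Now let $\Lambda=u\mathfrak a$ be an ideal lattice of $K$, and let $\Lambda'$ have the basis $ux_1,\dots,ux_k$, with $x_j\in\mathfrak a$. Define $\mathcal K$ by the exact sequence
\begin{equation}\label{kernel}
0\longrightarrow\mathcal K\longrightarrow\OO_Y^{\,k}\longrightarrow\OO_P\longrightarrow0,\qquad (f_j)\longmapsto\sum_jf_j(P)\,x_j .
\end{equation}
It is a vector bundle on $Y$ of rank $k$ and degree $-n$. Since the $x_j$ are linearly independent over $\Q$, we have $H^0(Y,\mathcal K)=0$.

\emph{The bundle $\mathcal K$ is semistable.} Let $\mathcal K'\subset\mathcal K$ be a subbundle of rank $k'\geq1$, defined over $\Q$. Some coordinate projection $\mathcal K'\to\OO_Y^{\,k'}$ is injective. Its determinant shows that $\deg\mathcal K'\leq0$, and that the projection is an isomorphism if $\deg\mathcal K'=0$. The latter case contradicts $H^0(Y,\mathcal K)=0$. As $n$ divides $\deg\mathcal K'$, the slope of $\mathcal K'$ is at most $-n/k'\leq-n/k$.

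\emph{Construction of a basis.} Semistability is preserved by extension of the ground field and by finite separable pull-back \cite[Corollary 1.3.8 and Lemma 3.2.2]{HL}. Thus $\pi^*\mathcal K$ is semistable of slope $-n$ over $\Qb$. If $H^0(Y',\pi^*\mathcal K\otimes M)\neq0$, the line bundle $M^{-1}$, which has the same slope, is one of the Jordan--H\"older factors of $\pi^*\mathcal K$. There are at most $k$ factors, so we can choose $M$ as in \eqref{roots} with $H^0(Y',\pi^*\mathcal K\otimes M)=0$.

Let $Z=\operatorname{Spec}A$ be the inverse image of $P$ in the $F$-curve $Y'$. The algebra $A$ is a product of finite extensions of $K$, and $\dim_\Q A=N$. Trivialize $M$ on $Z$, so that the sections $m_l$ become elements of $A$. Pulling back \eqref{kernel} and tensoring with $M$, we see that
\[
H^0(Y',M)^k\longrightarrow A,\qquad(g_j)\longmapsto\sum_jx_j\,g_j|_Z
\]
is injective. Both sides have dimension $N$ over $\Q$. Therefore the $N$ products $x_jm_l$ form a basis of $A$ over $\Q$.

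\emph{Two estimates for a determinant.} Let $\OO_A$ be the maximal order of $A$ and $d_A$ its discriminant. The $m_l$ have no common zero on $Z$, so they generate an invertible fractional ideal $\mathfrak m$ of $\OO_A$. Let $\tau$ run over the $N$ homomorphisms $A\to\C$, extended $\R$-linearly, and put
\[
D:=\bigl|\det\bigl(\tau(ux_j)\,\tau(m_l)\bigr)_{\tau,(j,l)}\bigr|.
\]
The $x_jm_l$ span a subgroup of finite index in $\mathfrak a\mathfrak m$. Every embedding of $K$ has $N/n$ extensions to $A$, and $|d_A|\geq|d_K|^{N/n}$ by the tower formula. Hence
\begin{equation}\label{below}
D\geq\bigl(|\N(u)|\N(\mathfrak a)\bigr)^{N/n}\N(\mathfrak m)\,|d_A|^{1/2}\geq\vol(\Lambda)^{N/n}\N(\mathfrak m).
\end{equation}
On the other hand, let $v_1,\dots,v_k$ be an orthonormal basis of the real span of $\Lambda'$. The matrix expressing the $ux_j$ in this basis has determinant $\pm\vol(\Lambda')$, and $|\tau(v_j)|\leq1$. We make this change of basis for each of the $N/k$ values of $l$, and apply Hadamard's inequality:
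\begin{equation}\label{above}
\begin{split}
D&=\vol(\Lambda')^{N/k}\,\bigl|\det\bigl(\tau(v_j)\tau(m_l)\bigr)\bigr|\\
&\leq N^{N/2}\vol(\Lambda')^{N/k}\prod_\tau\max_l|\tau(m_l)|.
\end{split}
\end{equation}
Finally, \eqref{heightM} applied to each factor of $A$ gives
\[
\log\Bigl(\N(\mathfrak m)^{-1}\prod_\tau\max_l|\tau(m_l)|\Bigr)=\frac Nk\,h_L(P)+O(1).
\]
Comparing \eqref{below} with \eqref{above} and raising to the power $k/N$, we obtain
\[
\vol(\Lambda)^{k/n}\ll\vol(\Lambda')\exp(h_L(P)),
\]
with a constant which depends only on the data fixed at the beginning.
\end{proof}

\begin{rmk}
The last step is a variant of the inequality between the discriminant and the height of a basis due to Silverman \cite{Sil} and to Roy and Thunder \cite{RT}. The role of the index is to provide a basis for \emph{every} choice of the $x_j$.
\end{rmk}

\section{Curves of prescribed index}\label{seccurves}
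Curves of genus one with prescribed index were constructed by Clark \cite{Cla} and by Clark and Sharif \cite{CS}. We need some additional properties, so we include proofs, which use the same tools.

Let $E$ be an elliptic curve with origin $O$ over a field $F$ of characteristic zero. A class $\xi\in H^1(F,E[n])$, acting by translations, twists $E$ and the class of the divisor $nO$ into a torsor $Y$ and a Galois invariant divisor class $\lambda$ of degree $n$. The class $[Y]\in H^1(F,E)$ is the image of $\xi$. There is an exact sequence
\[
0\longrightarrow\Pic(Y)\longrightarrow\Pic(Y_{\overline F})^{\operatorname{Gal}(\overline F/F)}\overset{\partial}{\longrightarrow}\Br(F),
\]
and one puts $\Ob(\xi):=\partial\lambda$. These constructions commute with extension of $F$. We use the following standard facts (see \cite{ONe,CS}).
\begin{itemize}
\item[(i)] If $Y(F)\neq\emptyset$, then $\partial=0$.
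\item[(ii)] If $\lambda_0$ is an invariant class of degree $j>0$, then $j[Y]=0$ and $j\,\partial\lambda_0=0$.
\item[(iii)] For $j\geq1$, the map $y\mapsto[jy]$ is a morphism of degree $j^2$ from $Y$ to the torsor of class $j[Y]$.
\item[(iv)] $\Ob(\xi+\xi')-\Ob(\xi)-\Ob(\xi')$ is, up to sign, the cup product of $\xi$ and $\xi'$ under the Weil pairing.
\end{itemize}
If $L$ has degree $n$, a geometric point $y$ with $L\cong\OO(ny)$ will be called a \emph{flex}.

\begin{lem}\label{indexn}
Let $E/\Q$ be an elliptic curve and $n\geq2$. There are a torsor $Y$ under $E$ of index $n$ and a line bundle $L$ of degree $n$ on $Y$ such that $(Y,L)\cong(E,\OO(nO))$ over $\R$. If the Galois action on $E[n]$ has image $\operatorname{GL}_2(\Z/n\Z)$, we may also require that the $n^2$ flexes are all conjugate.
\end{lem}

\begin{proof}
On $H^1(\Q,E[n])$ impose the following local conditions: the image of the Kummer map at every finite place, and zero at infinity. The dual conditions are the same at the finite places, with no restriction at infinity. They define a finite group $T$. Choose a prime $p\nmid n$ of good reduction which splits completely in a Galois number field that contains $\Q(E[n])$ and kills every class of $T$. Then $T$ restricts to zero at $p$.

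Consider the classes which satisfy our conditions at all places other than $p$. By Poitou--Tate duality \cite[Theorem 2.3.4]{MR}, their image in
\[
H^1(\Q_p,E[n])\big/\bigl(E(\Q_p)/nE(\Q_p)\bigr)=H^1(\Q_p,E)[n]
\]
is the annihilator of the restriction of $T$, hence the whole group. The Kummer image at $p$ consists of the unramified classes, and $n\mid p-1$, so this group is $\operatorname{Hom}(\Z_p^\times,E[n])\cong E[n]$. Take $\xi$ with image of order $n$, and let $(Y,\lambda)$ be the corresponding twist.

The curve $Y$ has points over every completion other than $\Q_p$. By (i) and the reciprocity law for $\Br(\Q)$ we get $\partial\lambda=0$, so $\lambda$ comes from a line bundle $L$. As $[Y]$ has order $n$, the index is $n$ by (ii). The isomorphism over $\R$ holds because $\xi$ vanishes at infinity.

The flexes form the torsor under $E[n]$ of class $\xi$. The restriction of $\xi$ to the absolute Galois group of $\Q(E[n])$ is a homomorphism with Galois stable image. This image contains a point of order $n$, coming from the inertia at $p$. Under the last hypothesis it is therefore all of $E[n]$, and the flexes are conjugate.
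\end{proof}

\begin{lem}\label{indexsquare}
Let $E/\Q$ be an elliptic curve with $E(\Q)=0$, and let $q$ be a prime power. There is a torsor under $E$ of order $q$ and index $q^2$.
\end{lem}

\begin{proof}
Let $p\nmid q$ split completely in $F:=\Q(E[q])$. The cup product is a perfect pairing on $H^1(\Q_p,E[q])\cong(\Z/q\Z)^4$, so it takes a value of order $q$. By (iv), some local class $\xi_p$ has an obstruction of order $q$.

Over $F$ we have $E[q]\cong\mu_q^2$. By Kummer theory and weak approximation, some class in $H^1(F,E[q])$ restricts to $\xi_p$ at one place above $p$ and to zero at the others. Its corestriction $\xi\in H^1(\Q,E[q])$ restricts to $\xi_p$. Let $(Y,\lambda)$ be the twist by $\xi$; then $\partial\lambda$ has order $q$.

Since $E(\Q)=0$, the invariant divisor classes on $Y$ are determined by their degrees. They are thus the multiples of one class, whose degree $j$ divides $q$ and is the order of $[Y]$. By (ii) we have $j\,\partial\lambda=0$, so that $j=q$ and the generator is $\lambda$. Hence $\Pic(Y)$ is generated by $q\lambda$, which has degree $q^2$.
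\end{proof}

\section{Description of the constructions}\label{secconstruction}
In view of Theorem \ref{key}, we look for points $P$ of degree $n$ such that the discriminant of $\Q(P)$ is large with respect to $h_L(P)$. Let $(Y,L)$ be as in Lemma \ref{indexn}, and fix a basis which identifies $H^0(Y,L)$ with $\Q^n$. The divisor of every non-zero $s\in\Q^n$ is a closed point of degree $n$.

Every signature is available. Write $E(\C)=\C/\Omega$ compatibly with complex conjugation, and take $n$ distinct small complex numbers with sum zero, of which $r_1$ are real and the others form $r_2$ conjugate pairs. They give a reduced real divisor equivalent to $nO$. Hence there is a non-empty open cone $U\subset\R^n$ of sections whose divisor is reduced and has signature $(r_1,r_2)$.

The first construction uses two results on squarefree values. Let $\Delta\in\Z[X,Y]$ be a form of degree at least $3$ without repeated factors.
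\begin{itemize}
\item[(S1)] If $\deg\Delta\leq6$, there is an integer $B\geq1$ such that $\Delta(a,b)/B$ is a squarefree integer for $\gg X^2$ pairs with $1\leq a,b\leq X$, as $X\to\infty$ (Greaves \cite{Gre}, in the form of \cite[Theorem 1]{ST}).
\item[(S2)] If the $abc$ conjecture holds, there is an integer $B\geq1$ such that $\Delta(a,1)/B$ is a squarefree integer for a set of positive integers $a$ of positive density (Granville \cite[Theorem 1]{Gra}).
\end{itemize}

\begin{prop}\label{pencil}
Suppose that $n\in\{2,3\}$, or that the $abc$ conjecture holds. There is a sequence of closed points $P\in Y$ of degree $n$ whose fields $K$ satisfy
\[
|d_K|\to\infty\qquad\text{and}\qquad|d_K|\gg\exp(2n\,h_L(P)).
\]
Under the $abc$ conjecture, the fields may be taken with Galois group $S_n$ and any given signature.
\end{prop}

\begin{proof}
Choose rational sections $s_0\in U$ and $s_1$ such that $t=s_1/s_0\colon Y\to\PP^1$ has degree $n$ and $2n$ distinct branch points. This holds for every basis if $n=2$. If $n\geq3$ the bundle $L$ is very ample, and it holds for a general pencil of hyperplane sections. The geometric monodromy group of $t$ is transitive and generated by transpositions, so it is $S_n$.

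Extend $t$ to a finite flat morphism over $\Z[1/N_0]$, for a suitable $N_0$. Its discriminant is a form $\Delta$ of degree $2n$ without repeated factors, and we may scale it by a power of $N_0$ to have integer coefficients. Let $P$ be the fibre of $t$ over $(a:b)$, with $a,b\in\Z$. Since $t^*\OO(1)\cong L$,
\begin{equation}\label{heightfibre}
h_L(P)\leq\log\max(|a|,|b|)+O(1).
\end{equation}
If $p\nmid N_0\gcd(a,b)$, the fibre over $\Z_p$ is an order of discriminant $\Delta(a,b)$ in $K\otimes\Q_p$, so that $v_p(d_K)\equiv v_p(\Delta(a,b))\bmod 2$. It follows that every prime $p\nmid N_0$ with $v_p(\Delta(a,b))=1$ divides $d_K$. Thus $|d_K|\gg|\Delta(a,b)|$ whenever $\Delta(a,b)/B$ is squarefree.

If $n\leq3$ we use (S1). The upper density of the pairs with $|\Delta(a,b)|<\eta X^{2n}$ tends to zero with $\eta$. For every large $X$ we therefore find a pair with $|d_K|\gg X^{2n}$, and we conclude by \eqref{heightfibre}.

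Under the $abc$ conjecture we use (S2). The divisor of $s_0$ is reduced, so $|\Delta(a,1)|\asymp a^{2n}$ for large $a$, and \eqref{heightfibre} gives the inequality. The point $P$ is the divisor of $as_0-s_1$, which lies in $U$ for large $a$. By Hilbert's irreducibility theorem, the integers $a$ for which the Galois group is not $S_n$ have density zero.
\end{proof}

The second construction needs no sieve: it forces a large prime to be totally ramified.

\begin{prop}\label{ramified}
Let $n\geq3$, suppose that the flexes of $(Y,L)$ are all conjugate, and let $0<\eta<1/n$. For infinitely many primes $p$ there is a closed point $P\in Y$ of degree $n$ whose field $K$ has Galois group $S_n$ and the given signature, and satisfies
\[
p^{n-1}\mid d_K\qquad\text{and}\qquad\exp(h_L(P))\ll p^{1-1/n+\eta}.
\]
\end{prop}

\begin{proof}
The implied constants below do not depend on $p$.

\medskip\noindent\textbf{Step 0: heights.} If $P$ is the divisor of a non-zero $s\in\Z^n$, then
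\begin{equation}\label{chow}
h_L(P)\leq\log|s|+O(1).
\end{equation}
Indeed, $L$ embeds $Y$ in $\PP^{n-1}$ as a curve of degree $n$, whose Chow form $\Phi(s,s')$ has degree $n$ in each of $s$ and $s'$. As a polynomial in $s'$, it is a non-zero multiple of $\prod_is'(P_i)$, where $P_1,\dots,P_n$ are the geometric points of $P$. Gelfond's inequality \cite[\S1.6]{BG} gives $\sum_ih(P_i)\leq n\log|s|+O(1)$, and the $P_i$ have the same height.

\medskip\noindent\textbf{Step 1: the Galois group.} The ordered $n$-tuples of points of $Y$ whose sum lies in $|L|$ form an $S_n$-cover of $|L|$. It is isomorphic to $E^{n-1}$ over $\Qb$, hence geometrically irreducible. So the sections which do not give the group $S_n$ form a thin subset of $\Q^n$, invariant under scaling. For a suitable finite set of primes $\ell$, a thin set is not dense in $\prod_\ell\Q_\ell^n$ \cite[Theorem 3.5.3]{Ser}. Hence there are $q\geq1$ and $s^0\in\Z^n$ such that every $s\equiv s^0\bmod q$ gives the group $S_n$.

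\medskip\noindent\textbf{Step 2: a lattice of sections.} Let $y$ be a flex, defined over a Galois number field $F$, and let $w\in\OO_F^n$ be a section with divisor $ny$. Up to scalars, the conjugates of $w$ are the sections attached to all the flexes. Their span is stable under the theta group of $L$, which acts irreducibly on $H^0(Y_{\Qb},L)$ \cite{Mum}. They therefore span this space, so that $z\cdot w\neq0$ for every non-zero $z\in\Z^n$.

For a large prime $p$ which splits completely in $F$, choose $\mathfrak p\mid p$ and let $\overline w\in\F_p^n$ be the reduction of $w$. Put
\[
\Gamma_p:=\{s\in\Z^n: s\bmod p\in\F_p\overline w\},\qquad\Gamma_p':=\{z\in\Z^n:z\cdot w\in\mathfrak p\}.
\]
The dual lattice of $\Gamma_p$ is $p^{-1}\Gamma_p'$.

Let $X$ be large. There are $O(X^{1-n\eta})$ non-zero $z\in\Z^n$ with $|z|\leq X^{1/n-\eta}$. For each of them, the norm of $z\cdot w$ is a non-zero integer of size $X^{O(1)}$, which has $O(1)$ prime factors in $[X,2X]$. That interval contains $\gg X/\log X$ primes which split completely in $F$. So we can choose $p\in[X,2X]$ such that $\Gamma_p'$ contains none of these $z$. By the transference theorem for successive minima, $\Gamma_p$ has a basis $b_1,\dots,b_n$ with
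\[
|b_i|\ll R:=p^{1-1/n+\eta}.
\]

\medskip\noindent\textbf{Step 3: total ramification.} Identify $F_{\mathfrak p}$ with $\Q_p$. Since $p$ is large, $Y$ has a smooth model over $\Z_p$, and $L$ extends to a line bundle generated by its module of sections $\Z_p^n$. Moreover, the divisor of $w$ is still $n$ times the section $y$. Trivialize $L$ along $y$, so that $s(y)\in p\Z_p$ for all $s\in\Gamma_p$. We claim that $p^{n-1}\mid d_K$ provided that
\begin{equation}\label{eisenstein}
s\in\Gamma_p,\qquad s\notin p\Z^n,\qquad s(y)\notin p^2\Z_p .
\end{equation}
The completed local ring at the reduction of $y$ is $\Z_p[[T]]$, with $y$ given by $T=0$. Under \eqref{eisenstein}, the section $s$ is a power series which reduces to a unit times $T^n$, and whose constant term has valuation $1$. By Weierstrass preparation it is a unit times an Eisenstein polynomial of degree $n$. Thus $p$ is totally ramified in $K$, and the claim follows.

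\medskip\noindent\textbf{Step 4: choice of the section.} Each of the last two conditions in \eqref{eisenstein} excludes the kernel of a non-zero homomorphism $\Gamma_p\to\F_p$. For the last one, the homomorphism $s\mapsto s(y)/p$ is already non-zero on $p\Z^n$.

As $p\nmid q$, the $s\in\Gamma_p$ with $s\equiv s^0\bmod q$ form a coset of $q\Gamma_p$. Since $U$ is an open cone, this coset has an element $s^1$ with $|s^1|\ll R$ such that all the vectors
\[
s=s^1+q(c_1b_1+\dots+c_nb_n),\qquad c_i\in\{0,1,2\},
\]
lie in $U$. A product of two non-constant affine forms over $\F_p$ cannot vanish on all of $\{0,1,2\}^n$. So one of these vectors satisfies \eqref{eisenstein}. By Step 1, Step 3 and \eqref{chow}, its divisor has the required properties.
\end{proof}

\section{Results}\label{secresults}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take an elliptic curve $E$ with $E(\Q)=0$, for instance $y^2=x^3+6$. Let $(Y_0,L_0)$ be given by Lemma \ref{indexn} in degree $e$. For each prime power $q$ dividing $m$ exactly, let $Y_q$ be given by Lemma \ref{indexsquare}. Choose $m'$ with $mm'\equiv1\bmod e$, and define the torsor $Y$ by
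\[
[Y]=m'[Y_0]+\sum_q[Y_q].
\]
The summands have pairwise coprime orders, so $[Y_0]$ and every $[Y_q]$ are multiples of $[Y]$. By (iii), $Y$ maps to each of these curves. Hence the degree of any closed point of $Y$ is divisible by $em^2=n$.

Since $m[Y]=[Y_0]$, there is a morphism $\phi\colon Y\to Y_0$ of degree $m^2$. The bundle $L:=\phi^*L_0$ has degree $n$, and so $Y$ has index $n$.

Let $P_0\in Y_0$ run over the points given unconditionally by Proposition \ref{pencil}, and put $K_0:=\Q(P_0)$. The divisor $P:=\phi^*P_0$ has degree $n$, so it is a closed point. Its field $K$ is an extension of $K_0$ of degree $m^2$, and $h_L(P)=h_{L_0}(P_0)+O(1)$. Therefore
\[
|d_K|\geq|d_{K_0}|^{m^2}\gg\exp\bigl(2em^2h_{L_0}(P_0)\bigr)\gg\exp(2n\,h_L(P)).
\]
Theorem \ref{key} gives \eqref{general}. There are infinitely many such fields because $|d_K|\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alldegrees}]
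By Hilbert's irreducibility theorem applied to the generic elliptic curve, some $E/\Q$ has Galois image $\operatorname{GL}_2(\Z/n\Z)$ on $E[n]$. Apply Lemma \ref{indexn}, and then Proposition \ref{ramified} with $\eta<\min(\varepsilon,1/n)$. By Theorem \ref{key}, the resulting fields satisfy
\[
\delta(K)\gg p^{-(n-1)/n-\eta}\geq|d_K|^{-1/n-\eta}.
\]
Since $|d_K|\to\infty$, the constant is absorbed on replacing $\eta$ by $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abc}]
Combine Lemma \ref{indexn}, Proposition \ref{pencil} and Theorem \ref{key}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{heights}]
Let $\mathfrak a$ be the ideal generated by the $x_j$, and define $u\in K_\R^\times$ by $\sigma(u)=1/\max_j|\sigma(x_j)|$. Then $\vol(u\mathfrak a)=|d_K|^{1/2}/H_K(x)$. The vectors $ux_j$ have length at most $\sqrt n$, so they span a sublattice of covolume at most $n^{k/2}$. Hence, in any number field,
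\begin{equation}\label{deltaheight}
H_K(x)\geq n^{-n/2}\,\delta(K)^{n/k}\,|d_K|^{1/2},
\end{equation}
and \eqref{BN} follows from \eqref{general}.

If $f\in\Z[x]$ has degree $n$ and a root $\alpha$ generating $K$, then $H_K(1,\alpha)$ is at most the Mahler measure of $f$. This in turn is at most $\sqrt{n+1}$ times the largest absolute value of a coefficient. It remains to take $k=2$.
\end{proof}

\begin{rmk}\label{rmkpoly}
Suppose that $K=\Q(\alpha)$ is defined by a polynomial with coefficients $\ll|d_K|^{1/(2n-2)}$. Apply \eqref{deltaheight} to $x=(1,\alpha,\dots,\alpha^{k-1})$, which has height $H_K(1,\alpha)^{k-1}$. This gives
\[
\delta(K)\ll|d_K|^{-\frac{k(n-k)}{2n(n-1)}},
\]
and the choice $k=\lfloor n/2\rfloor$ yields the bound $|d_K|^{-1/8}$ stated in the Introduction. A fixed subfield $F\neq\Q$ also rules out \eqref{general}, because the sublattice $\OO_F\subset\OO_K$ gives $\delta(K)\ll_{F,n}|d_K|^{-[F:\Q]/(2n)}$.
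\end{rmk}

\begin{rmk}
After normalization, the bound of Hunter and Pohst for $\Z+\Z\alpha\subset\OO_K$ is of order $|d_K|^{-\frac1{2n}+\frac1{2n(n-1)}}$. For the fields of Theorems \ref{sharp} and \ref{abc}, no choice of ideal, weights and rank can improve it by more than a factor of order $|d_K|^{1/(2n(n-1))}$.

The existence part of Brill--Noether theory is not addressed here. In particular, we do not know whether the best exponent for the defining polynomials of $S_n$-fields tends to $1/4$ as $n$ grows.
\end{rmk}

\end{document}
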